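# A short proof of the classification of degree one in the Selberg class

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kaczorowski and Perelli proved that the elements of degree 1 of the Selberg class are the Riemann zeta function and the shifts of primitive Dirichlet $L$-functions. We give a short, self-contained proof. Periodicity of the coefficients follows by moving half of one line of integration and applying the leading term of Stirling's formula. The Euler product is then identified by locating the zeros and poles of finitely many rational functions.

## 1. Introduction

### The theorem

Write $s=\sigma+it$ and $\overline f(s)=\overline{f(\bar s)}$. The Selberg class [Se] consists of the functions $F$ satisfying the following axioms.

1. $F(s)=\sum_{n\ge1}a(n)n^{-s}$ converges absolutely for $\sigma>1$, with $a(1)=1$ and $a(n)\ll_\varepsilon n^\varepsilon$.
2. For some integer $M\ge 0$, the function $(s-1)^MF(s)$ is entire of finite order.
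3. There are $Q>0$, $|\omega|=1$ and $G(s)=\prod_{j=1}^r\Gamma(\lambda_js+\mu_j)$, with $\lambda_j>0$ and $\operatorname{Re}\mu_j\ge0$, such that
$$F(s)=\omega\,Q^{1-2s}\,\frac{\overline G(1-s)}{G(s)}\,\overline F(1-s).\tag{1}$$
The *degree* of $F$ is $2\sum_j\lambda_j$.
4. For large $\sigma$ we have $\log F(s)=\sum_p\sum_{k\ge1}b(p^k)p^{-ks}/k$, where $b(p^k)\ll p^{k\vartheta}$ for some $\vartheta<\frac12$.

**Theorem.** *Let $F$ satisfy Axioms 1–3 and have degree $1$. Put*
$$A=-2\sum_j\operatorname{Im}\mu_j,\qquad q=2\pi Q^2\prod_j\lambda_j^{2\lambda_j}.$$

*(a) The number $q$ is a positive integer, and $a(n)n^{-iA}$ is periodic modulo $q$.*

*(b) If $F$ also satisfies Axiom 4, then $F(s)=L(s-iA,\chi)$ for a primitive Dirichlet character $\chi$.*

The character modulo 1 counts as primitive and gives $\zeta$.

This is the main theorem of Soundararajan's paper [So], with $A$ and $q$ made explicit. The words "of finite order" are not printed in Axiom 2 there. They are part of the standard definition [CG, KP], and [So] uses them both to move a contour and to apply Hadamard's theorem. Also, [So] writes the shift in (b) as $+iA$; the sign above is the one consistent with (a).

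### Earlier proofs

- **Conrey and Ghosh** [CG, Theorem 5.1] treated the case $G(s)=\Gamma(s/2+\mu)$. Following Siegel's proof [Si] of Hamburger's theorem, they study the boundary singularities of the power series with coefficients $a(n)$. They evaluate it exactly by the duplication formula and a beta integral, and finish with their classification in degree 0.
- **Kaczorowski and Perelli** [KP] proved the general case, and also described all solutions of degree 1 without an Euler product. They continue the additive twists of $F$ analytically by means of Fox hypergeometric functions. See [P] for a survey of this method and its later forms.
- **Soundararajan** [So] gave the standard short proof. He approximates $F(\frac12+it)$ by a smoothed Dirichlet series and evaluates an oscillatory integral in two ways, one of them by stationary phase. Part (b) comes from Hadamard's factorization theorem. Raghunathan [R] extended this argument to a larger class.
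- **Booker** [B, §3] carried the power series method over to general gamma factors, in his framework of $L$-data. He approximates the gamma quotient along a full vertical line using the reciprocal of a cosine, which leads to the Fourier transform of $1/\cosh$. He finishes with his multiplicity one theorem.

### What is new

The contribution of this note is the proof. Like Siegel, Conrey–Ghosh and Booker, we read off the coefficients from the boundary behaviour of a periodic function. There are two simplifications.

1. **We move only the upper half of the line of integration**, since the lower half contributes a bounded amount where it stands. No pole is crossed, and on the new half-line all the gamma factors collapse to a constant times $q^{-it}+o(1)$. The only integral left to evaluate is $\int_0^\infty e^{-wt}\,dt=1/w$. We need no special-function kernel, no approximation to $F$ in the critical strip, no stationary phase and no error term in Stirling's formula.

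2. **We deduce (b) directly from the rationality of the Euler factors**, which is immediate from (a). This replaces Hadamard's theorem, the classification in degree 0, and multiplicity one.

The opening normalization and the construction of the character are as in [CG]. Using the vertical periodicity of an Euler factor is a device familiar from multiplicity one arguments; compare [MM].

### Tools

Powers and logarithms are principal. Besides Cauchy's theorem, we use four textbook facts (see [T] and [D]).

- *Stirling's formula* $\Gamma(w+\nu)\sim\sqrt{2\pi}\,w^{w+\nu-1/2}e^{-w}$, with $w=\pm i\lambda t$. For fixed $\lambda>0$ and as $t\to+\infty$, it reads
$$\Gamma(\nu\pm i\lambda t)\sim C\,t^{\nu-1/2}e^{-\pi\lambda t/2}(\lambda t/e)^{\pm i\lambda t},\tag{2}$$
locally uniformly in $\nu\in\mathbb C$. Here and below, $C$ denotes a non-zero quantity independent of $t$, not always the same.
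- *Mellin's formula* $e^{-w}=\frac1{2\pi i}\int_{2-i\infty}^{2+i\infty}\Gamma(s)w^{-s}\,ds$, valid for $\operatorname{Re}w>0$.
- *The Phragmén–Lindelöf principle.* If a function is holomorphic and of finite order on a closed half-strip, and bounded on its boundary, then it is bounded.
- *The functional equation of $L(s,\chi)$.* If $\chi$ is primitive modulo $q'$, then $L(s,\chi)$ satisfies (1) with $Q=\sqrt{q'/\pi}$ and with $G(s)=\Gamma(\frac s2)$ or $\Gamma(\frac{s+1}2)$.

## 2. Proof of (a)

Replace $F(s)$ by $F(s+iA)$. This replaces $a(n)$ by $a(n)n^{-iA}$, $\mu_j$ by $\mu_j+i\lambda_jA$, and $\omega$ by $\omega Q^{-2iA}$. It preserves $q$ and Axioms 1, 3 and 4, and it moves the possible pole to $1-iA$. Since $\sum\lambda_j=\frac12$, the new parameters satisfy
$$\sum_j\operatorname{Im}\mu_j=0.$$
Fix $T=|A|+1$, so that the pole lies below height $T$. In this normalization we must show that $a(n)$ has period $q$ and, for (b), that $F(s)=L(s,\chi)$.

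Define
$$f(z)=\sum_{n\ge1}a(n)e^{-2\pi inz}\quad(\operatorname{Im}z<0),\qquad\qquad H(s)=(2\pi i)^{-s}\Gamma(s)F(s),$$
and put $a(u)=0$ when $u>0$ is not an integer. We shall prove that there is a constant $\kappa\ne0$ such that
$$\boxed{\ \lim_{y\to0^+}2\pi y\,f(x-iy)=\kappa\,\overline{a(qx)}\qquad\text{for every }x>0.\ }\tag{3}$$

This implies (a). Indeed, $f(z+1)=f(z)$, so (3) gives $a(u+q)=a(u)$ for all $u>0$. In particular $a(1+q)=a(1)\neq0$, so $q$ is an integer.

**Step 1: $H$ on the line $\sigma=-1$.** Let $s=-1+it$ with $t\to+\infty$. By (2),
$$(2\pi i)^{-s}\Gamma(s)\sim C\,t^{-3/2}\Big(\frac t{2\pi e}\Big)^{it}$$
and
$$\frac{\overline G(1-s)}{G(s)}\sim C\prod_jt^{3\lambda_j-2i\operatorname{Im}\mu_j}\Big(\frac{\lambda_jt}{e}\Big)^{-2i\lambda_jt}=C\,t^{3/2}\Big(\frac te\Big)^{-it}\prod_j\lambda_j^{-2i\lambda_jt}.$$
The product of these two expressions with $\omega Q^{1-2s}$ is asymptotic to $Cq^{-it}$. The remaining factor in (1) is $\overline F(1-s)=\sum\overline{a(n)}\,n^{-2+it}$, which is bounded. Hence, for some $\kappa\ne0$,
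$$H(-1+it)=\kappa\sum_{n\ge1}\overline{a(n)}\Big(\frac nq\Big)^{-2+it}+\eta(t),\tag{4}$$
where $\eta$ is continuous on $[T,\infty)$ and $\eta(t)\to0$ as $t\to+\infty$.

**Step 2: moving half of the line.** Fix $x>0$ and let $z=x-iy$ with $0<y\le x$. Implied constants may depend on $F$ and $x$, but not on $y$. Put $\delta=-\arg z=\arctan(y/x)$, so that
$$0<\delta\le\pi/4,\qquad \delta\asymp y,\qquad |z^{-s}|=|z|^{-\sigma}e^{-\delta t}.$$
Apply Mellin's formula with $w=2\pi inz$, multiply by $a(n)$ and sum. By absolute convergence,
$$f(z)=\frac1{2\pi i}\int_{2-i\infty}^{2+i\infty}H(s)z^{-s}\,ds.$$
On this line, (2) gives $H(s)\ll t^{3/2}$ for $t\ge1$, and $H(s)\ll|t|^{3/2}e^{-\pi|t|}$ for $t\le-1$. So the part $t\le T$ of the integral is $O(1)$.

On the half-strip $-1\le\sigma\le2$, $t\ge T$, the function $H(s)/s^2$ is holomorphic and of finite order. It is bounded on the boundary, by (4) and the bound just given. By Phragmén–Lindelöf it is bounded throughout. Since $z^{-s}$ decays exponentially as $t\to+\infty$, we may move the part $t\ge T$ of the integral to $\sigma=-1$. The horizontal segment at height $T$ contributes $O(1)$. Thus
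$$2\pi f(z)=z\int_T^\infty H(-1+it)\,z^{-it}\,dt+O(1).\tag{5}$$

**Step 3: the limit $y\to0$.** Insert (4) into (5). Since $\eta(t)\to0$, the contribution of $\eta$ is
$$\ll\int_T^\infty|\eta(t)|e^{-\delta t}\,dt=o(1/\delta)=o(1/y).$$
The series in (4) converges absolutely and is bounded. In its contribution we may therefore replace $T$ by $0$, at a cost of $O(1)$, and integrate term by term using
$$\int_0^\infty(qz/n)^{-it}\,dt=\frac1{i\log(qz/n)}.$$
After multiplying by $y$ we obtain
$$2\pi y\,f(z)=\kappa z\sum_{n\ge1}\overline{a(n)}\Big(\frac qn\Big)^2\frac{y}{i\log(qz/n)}+o(1).$$

The denominator $i\log(qz/n)$ has real part $\delta$. So the last fraction has modulus at most $y/\delta\ll1$, uniformly in $n$, and we may let $y\to0$ term by term. If $n\ne qx$, the fraction tends to $0$. If $n=qx$, it equals $y/\big(i\log(1-iy/x)\big)$, which tends to $x$. The limit is therefore
$$\kappa x\cdot\overline{a(qx)}\,x^{-2}\cdot x=\kappa\,\overline{a(qx)}.$$
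This proves (3), and with it (a). ∎

## 3. Proof of (b)

We keep the normalization, so $a(n)$ has period $q$. By Axiom 4, $a(n)$ is multiplicative, and each Euler factor
$$F_p(X)=\sum_{k\ge0}a(p^k)X^k=\exp\Big(\sum_{k\ge1}\frac{b(p^k)}kX^k\Big)$$
is holomorphic and non-zero for $|X|\le p^{-1/2}$.

**Step 1: the character.** Let $m$ and $n$ be coprime to $q$. Choose $n'\ge1$ with $n'\equiv n\pmod q$ and $n'\equiv1\pmod m$. Then
$$a(mn)=a(mn')=a(m)a(n')=a(m)a(n).$$
So on the integers coprime to $q$, the function $a$ agrees with a Dirichlet character modulo $q$. Let $\chi$ be the primitive character inducing it. For large $\sigma$,
$$E(s):=\frac{F(s)}{L(s,\chi)}=\prod_{p\mid q}R_p(p^{-s}),\qquad R_p(X)=(1-\chi(p)X)F_p(X).\tag{6}$$
The sequence $p^k\bmod q$ is eventually periodic in $k$, and hence so is $a(p^k)$. Therefore $R_p$ is a rational function, with $R_p(0)=1$, and (6) holds on all of $\mathbb C$ by analytic continuation.

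**Step 2: the zeros and poles of $E$ lie in a horizontal strip.** By (6), $E$ has no zero or pole with $\sigma\ge\frac12$. Hence $\overline E(1-s)$ has none with $\sigma\le\frac12$. Dividing the functional equation of $F$ by that of $L(s,\chi)$ gives
$$E(s)=g(s)\,\overline E(1-s),$$
where $g$ is an exponential times a quotient of gamma factors. So every zero or pole of $E$ is a zero or pole of $g$, and these lie on finitely many horizontal lines.

**Step 3: $E=1$.** Suppose that some $R_p$ is not constant. Then it has a zero or pole in $\mathbb C$, which is not at $0$ because $R_p(0)=1$. The zeros and poles of $R_p(p^{-s})$ thus form a finite, non-empty union of vertical progressions
$$s_0+\frac{2\pi i}{\log p}\,\mathbb Z.$$
Progressions belonging to distinct primes $p,p'$ share at most one point, since $\log p/\log p'$ is irrational. So the other factors in (6) cancel only finitely many of these points, and $E$ has zeros or poles of arbitrarily large height. This contradicts Step 2.

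Hence every $R_p$ equals $1$, and $F(s)=L(s,\chi)$. Undoing the normalization gives (b). ∎

## 4. Remarks

**The conductor.** By (3), $1/q$ is the least $x>0$ at which the limit is non-zero. So $q$ depends only on the normalized coefficients. Computing it from the classical functional equation of $L(s,\chi)$ shows that the character in (b) has conductor exactly $q$.

**Weaker hypotheses.** The proof never uses $a(n)\ll n^\varepsilon$ or $\operatorname{Re}\mu_j\ge0$. Any finite set of poles may be allowed, by increasing $T$.

Absolute convergence is needed only at some real point $c\ge2$. In that case use the lines $\sigma=c$ and $\sigma=1-c$ in place of $\sigma=2$ and $\sigma=-1$. The powers $t^{\pm3/2}$ become $t^{\pm(c-1/2)}$, Phragmén–Lindelöf is applied to $H(s)/s^c$, and the factor $z(q/n)^2$ becomes $z^{c-1}(q/n)^c$. The limit (3) is unchanged. Absolute convergence for $\sigma>1$, which is assumed in the degree 1 theorems of [KP], [So] and [R], is therefore unnecessary.
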